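\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\mG}{\mathcal G}
\newcommand{\sr}{\mathsf r}
\newcommand{\sB}{\mathsf B}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}

\title{Ill-Posedness of the One-Dimensional Hughes Model\\
for Every Nonaffine Convex Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Hughes' model for the evacuation of a corridor violates all three of
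Hadamard's conditions whenever the convex running cost is not affine on the range of the
data. The cost may be bounded and arbitrarily close to an affine one. If it is strictly
convex, the data may be arbitrarily small in $L^\infty$. First, a Baire-generic datum has
no entropy solution on any time interval, because no turning curve is Lipschitz, or even
H\"older, continuous. This answers a question of Andreianov and Girard. Second, for a dense
set of data there is a continuum of entropy solutions, whose total variation is
$O(|\log t|)$ as $t\to0$. Third, each of these solutions is a limit of unique solutions with
$BV$ data, so no selection rule is continuous. We also give an example of nonuniqueness that
is global in time. The proofs use the Hamilton--Jacobi equations satisfied by the primitive
of the density. Stability of viscosity solutions yields the nonexistence result, and their
comparison principle reduces a cascade of amplifying wave trains to an expanding map of one
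real variable.
\end{abstract}

\noindent\textbf{Keywords:} Hughes' model, nonlocal conservation laws, Hamilton--Jacobi
equations, entropy solutions, ill-posedness

\section{Introduction and Problem Statement}

We prove that Hughes' model \cite{Hughes} for a crowd leaving the corridor $(-1,1)$,
\begin{align}
\partial_t q+\partial_x\big(\sgn(x-\xi(t))f(q)\big)&=0
  &&\text{on }(0,T)\times\R,\label{eq:cl}\\
\int_{-1}^{\xi(t)}c(q(t,x))\dd x&=\int_{\xi(t)}^{1}c(q(t,x))\dd x
  &&\text{for }t\in[0,T],\label{eq:balance}
\end{align}
is ill posed for every convex running cost $c$ that is not affine on the range $[0,\bar q]$
of the data. The unknowns are the density $q$ and the \emph{turning curve} $\xi$. Pedestrians
to the left of $\xi(t)$ walk to the left exit and the others to the right exit, and
\eqref{eq:balance} says that both exits are equally expensive from $\xi(t)$. The classical
example is $f(r)=r(1-r)$ with $c(r)=1/(1-r)$. The datum $q_0=q(0,\cdot)$ is taken from
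\[
\X\coloneqq\{q_0\in L^1(\R):\ 0\le q_0\le\bar q,\ \ q_0=0\text{ outside }[-1,1]\},
\]
a complete metric space for the $L^1$ distance. With the usual notion of entropy solution,
in which $\xi$ is Lipschitz, we obtain the following.
\begin{enumerate}
\item \emph{Existence fails generically.} Outside a meager subset of $\X$, there is no
entropy solution for any $T>0$ (Theorem~\ref{theo:nonex}).
\item \emph{Uniqueness fails densely.} Each datum in a dense subset of $\X$ has a continuum
of entropy solutions on some time interval (Theorem~\ref{theo:main}). For suitable data,
these solutions are global (Theorem~\ref{theo:global}).
\item \emph{No selection is continuous.} Each solution in the continuum is a limit of
solutions that have $BV$ data and are unique (Theorem~\ref{theo:main}).
\end{enumerate}
None of this requires congestion or a singular cost. The results hold, for instance, for
$c(r)=1+r+\varepsilon r^2$ with any $\varepsilon>0$ and any $\bar q\in(0,1)$.

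Our starting point is the idea of Keimer and Pflug \cite{KP}, who treat a nonlocal
conservation law through the primitive of the density. At that level weak-star convergence
becomes uniform convergence, and the stability and comparison properties of viscosity
solutions are available. We apply this on each side of the turning curve. Stability shows
that solutions with equicontinuous turning curves are closed under \emph{weak-star}
convergence of the data. This conflicts with the nonlinearity of \eqref{eq:balance} at $t=0$
and gives the first result.

For the other two, we let the turning curve pass through $N$ groups of pedestrians, entering
each at moderate speed and leaving it very fast. A small displacement of the curve is then
amplified exponentially in $N$. Comparison of primitives shows that a queue absorbs the
reversed groups in a time linear in $N$ and retains nothing but their mass. We can therefore
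repeat the process on a geometric sequence of scales, with a single number passed from each
scale to the next. The map that updates this number has a repelling fixed point, and its
backward orbits are the solutions we seek.

\subsection{Theory of the One-Dimensional Hughes Model}

The survey \cite{survey} gives a full account. We recall the work closest to ours.

\textbf{Existence} was first proved, together with uniqueness, for a regularized model
\cite{DMPW}. The Riemann problem for \eqref{eq:cl}--\eqref{eq:balance} was analyzed in
\cite{AD,EGR}. Global solutions in which nobody crosses the turning curve were constructed in
\cite{AGR,DFRR} for restricted classes of data. For affine costs, Andreianov, Rosini, and
Stivaletta \cite{ARS} and Andreianov and Girard \cite{AG} proved existence of entropy
solutions for large data, using a uniform Lipschitz bound on $\xi$. Whether such a bound holds
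for general costs, and for Hughes' original cost in particular, is left open in
\cite[Sec.~1.2]{AG}. Theorem~\ref{theo:nonex} shows that on $\X$ it holds for no other cost.
For existence of weak solutions by a particle method, see \cite{Storbugt}.

\textbf{Uniqueness} holds for \eqref{eq:cl} when a Lipschitz curve $\xi$ is prescribed
\cite{EGR,AG}. For the coupled problem, the uniqueness and stability results of
\cite{ARS,AFRS} concern $BV$ solutions whose traces on the turning curve vanish, a
restriction emphasized in \cite[Sec.~1]{survey}. Theorem~\ref{theo:main} shows that, for a
nonaffine cost, these results cannot be extended to all of $\X$, and that no additional
admissibility condition restores continuous dependence.

\textbf{Several tools} used below have a history of their own. The weak continuity of the
solution operator for convex conservation laws goes back to Lax \cite{Lax}, and the absorption
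of perturbations by a shock in finite time is classical \cite{Liu}. Amadori and Di Francesco
\cite{AD} describe the influence of distant waves on the turning point by one scalar quantity;
we prescribe this quantity as a function of time. Our uniqueness argument for positive times
is the relative entropy method of Dafermos and DiPerna \cite{Dafermos}, with a moving interface
as in \cite{Leger}. Constructions on a geometric sequence of scales appear in
\cite{Bressan,Depauw}, and the principle that an unstable self-similar solution produces
nonuniqueness is due to \cite{JS,Vishik} in fluid dynamics.

\subsection{Outline of the Manuscript}

Section~\ref{sec:basic} fixes the notion of solution, computes the evolution of the cost
balance, and proves a weak--strong uniqueness theorem. Section~\ref{sec:HJ} contains the
Hamilton--Jacobi arguments and the nonexistence result. In Section~\ref{sec:main} we construct
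the cascade and deduce the failure of uniqueness and continuous dependence.
Section~\ref{sec:global} extends the construction to all times.

\section{Entropy Solutions and the Cost Balance}\label{sec:basic}

The following hypotheses are in force throughout. Apart from $c''\not\equiv0$, those on the
cost are the standard ones \cite[(H1)]{survey}.

\begin{ass}[flux and cost]\label{ass}\leavevmode
\begin{enumerate}
\item Flux: $f\in C^3([0,1])$, $f(0)=f(1)=0$, and $f''<0$.
\item Cost: $\bar q\in(0,1)$, $c\in C^2([0,\bar q])$, $c(0)=1$, $c'\ge0$, $c''\ge0$, and
$c''\not\equiv0$.
\end{enumerate}
\end{ass}

The velocity $v(r)\coloneqq f(r)/r$ satisfies $v'<0$ on $(0,1]$. We put
$L\coloneqq1+\max|f'|+\max|f''|$. Kruzhkov solutions of $\partial_tq+\partial_xf(q)=0$ are
called \emph{right-going}, and those of $\partial_tq-\partial_xf(q)=0$ \emph{left-going}. We
use their standard properties \cite{Kruzhkov,Dafermos}: $L^1$ contraction on cones of slope
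$L$; nonincreasing total variation and $L^1$-Lipschitz continuity in time for $BV$ data; and
Ole\u{\i}nik's estimate, which gives a $BV_{\rm loc}$ bound at each positive time that does not
depend on the datum.

\begin{defi}[admissible pairs and entropy solutions]\label{defi:sol}
A pair $q\in C([0,T];L^1_{\rm loc}(\R;[0,1]))$, $\xi\in C([0,T])$ is \textbf{admissible} if,
for all $\kappa\in[0,1]$,
\begin{equation}\label{eq:entropy}
\partial_t|q-\kappa|+\partial_x\big(\sgn(x-\xi)\sgn(q-\kappa)(f(q)-f(\kappa))\big)
\le2f(\kappa)\,\delta_{\xi(t)}\quad\text{in }\mathcal D'((0,T)\times\R).
\end{equation}
It is a \textbf{solution} with datum $q_0\in\X$ if also $q(0,\cdot)=q_0$, $|\xi|<1$, and
\eqref{eq:balance} holds. An \textbf{entropy solution} is a solution for which $\xi$ is
Lipschitz.
\end{defi}

The last notion is that of \cite[Sec.~2.2]{survey}. There, and in \cite[Sec.~3]{ARS}, the
problem on $\R$ is identified with the Dirichlet problem on the corridor.

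\begin{rem}[elementary properties]\label{rem:basic}
The choices $\kappa=0,1$ show that \eqref{eq:cl} holds weakly. Adding the equation for
$q-\kappa$ to \eqref{eq:entropy} cancels the source and gives
$\partial_t(q-\kappa)^++\partial_x\Phi\le0$ with $|\Phi|\le L(q-\kappa)^+$. Hence a local
maximum principle holds on cones of slope $L$. In particular, data in $\X$ give
$q\le\bar q$, with support in $|x|\le1+Lt$.

Let $\xi$ be Lipschitz. For a $C^3$ flux with $f''\ne0$, bounded Kruzhkov solutions have
strong traces on Lipschitz graphs \cite{Vasseur}. The traces $q^\pm=q(t,\xi(t)\pm)$ satisfy
\begin{equation}\label{eq:RH}
sq^-+f(q^-)=sq^+-f(q^+),\qquad s=\dot\xi.
\end{equation}
Conversely, a left-going and a right-going solution with $q^-\le q^+$ that satisfy
\eqref{eq:RH} form an admissible pair. Indeed, the left-hand side of \eqref{eq:entropy} has
density $\pm2f(\kappa)$ on the curve if $\kappa\notin[q^-,q^+]$. For $q^-<\kappa<q^+$ the
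density is $2(f(q^+)+s(\kappa-q^+))$. This affine function of $\kappa$ is at most $2f(\kappa)$
at $\kappa=q^\pm$, and hence in between by concavity.
\end{rem}

\begin{notation}[imbalance and constants]\label{not:const}
Let $g\coloneqq c-1$ and $h(r)\coloneqq\int_0^rc'f'$. The \textbf{imbalance} of a compactly
supported admissible pair with values in $[0,\bar q]$ is
\begin{equation}\label{eq:B}
B(t)\coloneqq2\xi(t)+\int_\R\sgn(\xi(t)-x)\,g(q(t,x))\dd x.
\end{equation}
As long as the support and the curve lie in $[-1,1]$, \eqref{eq:balance} means $B=0$.
We fix $a\in(0,\bar q)$ such that
\begin{equation}\label{eq:a}
c\text{ is not affine on }[0,a],\qquad a\,(c'(a)-c'(0))\le\tfrac12.
\end{equation}
Any $a$ slightly larger than $\inf\{r:c''(r)>0\}$ will do. Finally,
$v_a\coloneqq v(a)$, $\bar v\coloneqq v(\bar q)$, and $s_*\coloneqq3Lc(a)$.
\end{notation}

Since $g$ is convex, $-(\partial_tg(q)\pm\partial_xh(q))$ is a nonnegative measure on
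$\{\pm(x-\xi)>0\}$, and it vanishes where $q$ is locally Lipschitz. Let $\nu_\pm$ be its time
marginal. For Lipschitz $\xi$, integration over each side of the curve shows that $\nu_\pm$
is finite and that
\begin{equation}\label{eq:Bprime}
B'=\mG(q^-,q^+,\dot\xi)-\nu_-+\nu_+,\qquad
\mG(r,u,s)\coloneqq s\,(c(r)+c(u))+h(r)-h(u).
\end{equation}

\begin{lem}[shocks and reversal]\label{lem:formulas}\leavevmode
\begin{enumerate}
\item A shock between vacuum and the state $r$ dissipates $\int g(q)\dd x$ at the rate
$D(r)\coloneqq v(r)g(r)-h(r)$. We have $d\coloneqq D(a)>0$ and $D'(a)>0$.
\item For $q^+=u\in[0,a]$ and $s\ge L$, equation \eqref{eq:RH} has a unique solution
$q^-=\sr(u,s)$. It lies in $[0,u]$ and tends to $u$ uniformly as $s\to\infty$. With
$G(u,s)\coloneqq\mG(\sr(u,s),u,s)$,
\begin{align}
\partial_u\sr&=\frac{s-f'(u)}{s+f'(\sr)},&
\partial_s\sr&=\frac{u-\sr}{s+f'(\sr)}\ge0,\label{eq:dr}\\
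\partial_uG&=(c'(u)+c'(\sr))(s-f'(u)),&
\partial_sG&=c(u)+c(\sr)+c'(\sr)(u-\sr)\ge2.\label{eq:dG}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
A right-going shock from $0$ to $r$ has speed $v(r)$, which gives the formula for $D$. The
left-going case is symmetric. Moreover, $D(0)=0$ and $D'(r)=-v'(r)(rc'(r)-g(r))\ge0$, with
strict inequality at $a$ by \eqref{eq:a}. For the second claim, $r\mapsto sr+f(r)$ has positive
derivative, and $0\le su-f(u)\le su+f(u)$. Also $u-\sr=(f(u)+f(\sr))/s$. The formulas follow by
implicit differentiation.
\end{proof}

At positive times, the solutions we construct will have the following local structure.

\begin{defi}[regular times]\label{defi:reg}
A time $t_0$ is \textbf{regular} for $(q,\xi)$ if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $q(t_0,\cdot)$ vanishes near $\xi(t_0)$.
\item On a rectangle $[t_0,t_1]\times I$, with $t_1>t_0$ and $I\ni\xi(t_0)$ open, we have
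$\dot\xi\ge s_*$, $q=z$ for $x<\xi$, and $q=u$ for $x>\xi$. Here $u$ and $z$ are defined on the
whole rectangle and take values in $[0,a]$. The function $u$ is a Lipschitz right-going
solution. The function $z$ is a left-going solution that is either Lipschitz or a single
rarefaction wave centered at $(t_0,\xi(t_0))$.
\end{enumerate}
\end{defi}

\begin{theo}[weak--strong uniqueness]\label{theo:ws}
Let $(q,\xi)$ be an entropy solution on $[0,T]$ for which every $t_0\in[0,T)$ is regular. Then
every entropy solution $(\tilde q,\tilde\xi)$ with the same datum coincides with it.
\end{theo}

\begin{proof}
The density determines the curve through \eqref{eq:balance}. By continuity, it suffices to
show that densities which agree at $t_0$ agree for a short time afterward. In case (i), both
vanish near $(t_0,\xi(t_0))$ by the local maximum principle, and they agree elsewhere by local
$L^1$ contraction.

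In case (ii), take a compact interval $J\subset I\cap(-1,1)$ centered at $\xi(t_0)$. For the
same reasons, after decreasing $t_1$, both curves stay in the middle half of $J$, the densities
agree outside that half, and $\tilde q\le a$ on $J$. Write $s=\dot\xi$ and
$\tilde s=\dot{\tilde\xi}$, and let $\nu_\pm$ denote the dissipation of $\tilde q$ within $J$.
The solution $q$ has none there. We subtract the versions of \eqref{eq:Bprime} localized to
$J$ and use \eqref{eq:balance} for both solutions:
\begin{equation}\label{eq:diffB}
\mG(\tilde q^-,\tilde q^+,\tilde s)-G(u(t,\xi),s)=\nu_--\nu_+.
\end{equation}
This and the following relations hold in the sense of measures on $(t_0,t_1)$.

\begin{enumerate}[label=(\alph*),wide]
\item \textit{Relative entropy:}
Let $\eta(r)\coloneqq c(r)+r^2/4$. Then $\eta''\ge\max\{c'',\frac12\}$ and
$a(\eta'(a)-\eta'(0))\le1$. Write $\eta(r|w)\coloneqq\eta(r)-\eta(w)-\eta'(w)(r-w)$, and
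define $f(r|w)$ likewise. On $[0,a]^2$ we have $0\le\eta(r|w)\le1$ and
$-C\eta(r|w)\le f(r|w)\le0$. If $w$ is a locally Lipschitz solution for the flux $\pm f$, then
on the corresponding side of $\tilde\xi$,
\[
\partial_t\eta(\tilde q|w)\pm\partial_x\int_w^{\tilde q}(\eta'(r)-\eta'(w))f'(r)\dd r
=-m_\eta\mp\eta''(w)\,\partial_xw\,f(\tilde q|w).
\]
Here $m_\eta$ is the dissipation measure of $\tilde q$ for $\eta$. It dominates the one for
$c$ because $\eta-c$ is convex. The last term is at most $C\eta(\tilde q|w)$ if $w$ is
Lipschitz. It is nonpositive in a left-going rarefaction, where $\partial_xw\ge0$.

Let $E_+$ be the integral of $\eta(\tilde q|u)$ over $J\cap\{x>\tilde\xi\}$, and $E_-$ that of
$\eta(\tilde q|z)$ over $J\cap\{x<\tilde\xi\}$. Then $E_\pm(t_0)=0$. With $u$ and $z$ evaluated
at $(t,\tilde\xi(t))$,
\begin{align}
E_+'+\nu_+&\le\int_u^{\tilde q^+}(\eta'(r)-\eta'(u))(f'(r)-\tilde s)\dd r+CE_+,\label{eq:Ep}\\
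E_-'+\nu_-&\le\int_z^{\tilde q^-}(\eta'(r)-\eta'(z))(f'(r)+\tilde s)\dd r+CE_-.\label{eq:Em}
\end{align}

\item \textit{The right side:}
The oscillation of $h$ on $[0,a]$ is at most $Lc(a)$. Hence
$G(u(t,\xi),s)\ge2s_*-Lc(a)\ge3Lc(a)$. Where $\tilde s<L$, we also have
$\mG(\tilde q^-,\tilde q^+,\tilde s)\le3Lc(a)-2(L-\tilde s)$. Thus \eqref{eq:diffB} implies
$\nu_+\ge2(L-\tilde s)^+$. The integral in \eqref{eq:Ep} is at most $(L-\tilde s)^+$, so
$E_+'+\frac12\nu_+\le CE_+$. Gronwall's lemma gives $E_+=0$ and $\nu_+=0$. Consequently
$\tilde s\ge L$, $\tilde q^+=u(t,\tilde\xi)$, and $\tilde q^-=\sr(\tilde q^+,\tilde s)$ almost
everywhere.

\item \textit{The left side:}
Now \eqref{eq:diffB} and \eqref{eq:dG} yield $2|\tilde s-s|\le\nu_-+C|\tilde\xi-\xi|$. Since
$f'+\tilde s>0$, the integral in \eqref{eq:Em} is at most
\[
\tfrac1a\big|\tilde s(\tilde q^--z)+f(\tilde q^-)-f(z)\big|
=\tfrac1a\big|\tilde s(u-z)-f(u)-f(z)\big|\le|\tilde s-s|+C|\tilde\xi-\xi|.
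\]
The equality is \eqref{eq:RH}. The inequality holds because $s(u-z)-f(u)-f(z)$ vanishes at
$x=\xi$ and is Lipschitz in $x$ between the curves. In the rarefaction case, both curves lie to
the right of the fan. We obtain $E_-'+|\tilde s-s|\le C(E_-+|\tilde\xi-\xi|)$. Gronwall's
lemma, applied to $E_-+\int_{t_0}^t|\tilde s-s|$, gives $E_-=0$ and $\tilde\xi=\xi$.\qedhere
\end{enumerate}
\end{proof}

\section{Hamilton--Jacobi Equations and Generic Nonexistence}\label{sec:HJ}

We begin with the classical facts that we need. Extend $f$ to a concave function on $\R$.

\begin{theo}[viscosity solutions and Kruzhkov solutions]\label{theo:HJ}
Let $V_0$ be Lipschitz with $0\le V_0'\le1$. The equation
$\partial_tV\pm f(\partial_xV)=0$ has a unique Lipschitz viscosity solution with datum $V_0$.
It satisfies the equation almost everywhere, and $\partial_xV$ is the Kruzhkov solution with
flux $\pm f$ and datum $V_0'$. The map $V_0\mapsto V$ preserves order and does not increase
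uniform distances. For the sign ``$-$'', a minimum of finitely many affine solutions is a
viscosity solution.
\end{theo}

\begin{proof}
For well-posedness and comparison see \cite{CL}, and for the relation to conservation laws see
\cite[Thm.~1.1]{KR} and \cite[Sec.~3]{KP}. As for the last claim, a minimum of supersolutions is
a supersolution. The superdifferential of the minimum consists of convex combinations of the
gradients of the affine functions, so the subsolution inequality follows from the convexity of
$-f$.
\end{proof}

The comparison principle gives the exact loss of memory on which Section~\ref{sec:main}
depends.

\begin{lem}[absorption by a queue]\label{lem:absorb}
Let $y$ be a left-going solution for $t\ge1$ with values in $[0,\bar q]$, and let $y(1,x)=0$
for $x>b$.
\begin{enumerate}
\item We have $y(t,x)=0$ for $x>b-\bar v(t-1)$.
\item Suppose that $y(1,\cdot)=\bar q$ on $(-\infty,x_0)$ and $y(1,\cdot)\le a$ on $(x_0,b)$.
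Put $x_1\coloneqq x_0+\bar q^{-1}\int_{x_0}^by(1,x)\dd x$. Then
\[
y(t,\cdot)=\bar q\,\chi_{(-\infty,\,x_1-\bar v(t-1))}
\qquad\text{whenever }(v_a-\bar v)(t-1)\ge b-x_1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $Y(t,x)\coloneqq-\int_x^\infty y(t,\cdot)$ is a viscosity solution of
$\partial_tY-f(\partial_xY)=0$. So are the affine functions
$A_{r,p}(t,x)\coloneqq r(x-p)+f(r)(t-1)$. At $t=1$ we have
$\min\{0,A_{\bar q,b}\}\le Y\le0$. By Theorem~\ref{theo:HJ} this persists, which proves the
first claim. Under the additional hypothesis,
\[
\min\{0,A_{\bar q,x_1},A_{a,b}\}\le Y\le\min\{0,A_{\bar q,x_1}\}
\]
holds at $t=1$, and hence for all $t\ge1$. Since $0<a<\bar q$, the two bounds coincide as soon
as $A_{a,b}\ge0$ at the corner $x=x_1-\bar v(t-1)$ of the upper bound. This is the stated
condition.
\end{proof}

Next we pass to weak-star limits by way of the primitives, following the strategy of
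\cite{KP}.

\begin{theo}[weak-star stability]\label{theo:stab}
Let $(q^k,\xi^k)$ be solutions on $[0,T]$ with data $q_0^k\in\X$. Assume that
$q_0^k\overset{*}{\rightharpoonup}q_0$ in $L^\infty(\R)$ and that $\xi^k\to\xi$ uniformly. Then
$\xi$ is the turning curve of a solution with datum $q_0$.
\end{theo}

\begin{proof}
The primitives $Q^k(t,x)\coloneqq\int_{-\infty}^xq^k(t,\cdot)$ satisfy $\partial_xQ^k=q^k$ and
$\partial_tQ^k=-\sgn(x-\xi^k)f(q^k)$. They are uniformly Lipschitz, and the $q^k$ have a common
compact support. A subsequence therefore converges uniformly to some $Q$. Put
$q\coloneqq\partial_xQ$, so that $q(0,\cdot)=q_0$.

Let $x_0\ne\xi(t_0)$. There is a set
\[
\Delta=\{(t,x):\ \tau\le t\le T,\ |x-x_0|\le\varrho-L(t-\tau)\}
\]
that is a neighborhood of $(t_0,x_0)$ in $[0,T]\times\R$ and misses the graph of $\xi$. Here
$\tau<t_0$ if $t_0>0$. For large $k$, $\Delta$ also misses the graph of $\xi^k$. Let $V^k$ and
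$V$ be the viscosity solutions with data $Q^k(\tau,\cdot)$ and $Q(\tau,\cdot)$ at time $\tau$,
for the sign of $x_0-\xi(t_0)$. By local uniqueness of Kruzhkov solutions and
Theorem~\ref{theo:HJ}, $Q^k$ and $V^k$ have the same space-time gradient in $\Delta$. They agree
on its base, so $Q^k=V^k$ in $\Delta$. Since $V^k\to V$ uniformly, $Q=V$ in $\Delta$.

Thus $q$ agrees in $\Delta$ with a Kruzhkov solution, which is continuous in time with values
in $L^1_{\rm loc}$, also at $t=\tau$. For $t>\tau$, Ole\u{\i}nik's estimate makes the
convergence $\partial_xV^k(t,\cdot)\to\partial_xV(t,\cdot)$ strong in $L^1_{\rm loc}$. The
densities are bounded, and only one point is excluded at each time. Hence
$q\in C([0,T];L^1(\R))$, and $q^k(t,\cdot)\to q(t,\cdot)$ in $L^1$ for every $t>0$. We can now
pass to the limit in \eqref{eq:entropy}, and in \eqref{eq:balance} for $t>0$. By continuity,
\eqref{eq:balance} holds at $t=0$ as well. It forces $|\xi|<1$.
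\end{proof}

\begin{theo}[generic nonexistence]\label{theo:nonex}
Let Assumption~\ref{ass} hold, and let $\omega$ be a modulus of continuity. Consider the data
$q_0\in\X$ that have, for some $T,C>0$, a solution on $[0,T]$ with
$|\xi(t)-\xi(t')|\le C\omega(|t-t'|)$. These data form a meager subset of $\X$. In particular,
a generic datum has no entropy solution on any time interval.
\end{theo}

\begin{proof}
Let $\X_n$ be the set of such data with $T=1/n$ and $C=n$. For $q_0\in\X$, let $\Xi(q_0)$ be
the point determined by \eqref{eq:balance}. The Arzel\`a--Ascoli theorem and
Theorem~\ref{theo:stab} show that $\X_n$ is closed and that $\Xi$ is sequentially weak-star
continuous on $\X_n$.

Suppose that $\X_n$ contains a ball of $\X$ with center $q_0$. Choose $r_1,r_2\in[0,\bar q]$
with
\[
\gamma\coloneqq\tfrac12\big(c(r_1)+c(r_2)\big)-c\big(\tfrac{r_1+r_2}2\big)\ne0.
\]
Let $J=(-1,-1+\varepsilon)$, where $\varepsilon$ is smaller than the radius of the ball and
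than $2/(1+c(\bar q))$. The second condition places every value of $\Xi$ to the right of $J$.
Define $q_0^k$ by modifying $q_0$ on $J$ so that it alternates between $r_1$ and $r_2$ on $2k$
intervals of equal length. Its weak-star limit $q_0^\infty$ equals $(r_1+r_2)/2$ on $J$. All
these data lie in $\X_n$. But $\int_Jc(q_0^k)-\int_Jc(q_0^\infty)=\gamma\varepsilon$ for every
$k$. So $\Xi(q_0^k)$ is independent of $k$ and differs from $\Xi(q_0^\infty)$, a contradiction.
Hence each $\X_n$ is nowhere dense.
\end{proof}

\begin{rem}[scope of the nonexistence result]
A logarithmic modulus excludes all H\"older exponents at once. The theorem does not exclude
solutions whose turning curve is merely continuous. Its proof needs only that $c\ge1$ is
continuous and not affine. For $c(r)=1+\alpha r$ with $\alpha\ge0$, every datum in $\X$ has an
entropy solution \cite[Sec.~1.3]{AG}. Thus, among continuous nondecreasing costs with $c(0)=1$,
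entropy solutions exist for all data in $\X$ if and only if $c$ is affine on $[0,\bar q]$.
\end{rem}

\section{The Uniqueness Problem}\label{sec:main}

We first construct many admissible pairs that have the same datum and the same imbalance
$B(t)$. Afterward we cancel this common imbalance by waves placed far from the turning curve.

\begin{notation}[packets and trains]\label{not:train}
Given $N\in\N$ and $R\ge2$, let $\ell\coloneqq20LR$. Fix a smooth nonincreasing function
$\varphi$ with $\varphi=1$ on $(-\infty,1]$, $\varphi=0$ on $[2,\infty)$, and $|\varphi'|\le2$.
Let $w$ be the right-going solution with datum $a\varphi(x/\ell)$. Its characteristics spread,
so $w$ is classical and $-2/\ell\le\partial_xw\le0$.

For $t\in[0,2]$, the \textbf{packet} $U$ equals $w$ on $x\ge\ell/4$. On $x<\ell/4$ it connects
$0$ to $a$. For $t<\frac12$ it does so by the centered compression wave $f'(U)=x/(t-\frac12)$,
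and for $t\ge\frac12$ by a shock at $x=v_a(t-\frac12)$. The \textbf{train} is the right-going
solution
\[
u(t,x)\coloneqq\sum_{k=1}^NU(t,x-4k\ell),\qquad t\in[0,2].
\]
It has no shocks before $t=\frac12$. Its support lies in
$H\coloneqq[\frac{15}4\ell,(4N+\frac94)\ell]$, and its mass is $M\le3aN\ell$. The decreasing
part of the $k$th packet lies in the interior of $W_k\coloneqq4k\ell+[\frac12\ell,\frac52\ell]$.
\end{notation}

\begin{lem}[amplification by a train]\label{lem:amp}
There is $\mu>1$, independent of $N$ and $R$, with the following property. For some
$t_*\in(1,2]$ and all $\delta$ near $0$, there are admissible pairs $(p^\delta,\zeta^\delta)$ on
$[1,t_*]$ with
\[
p^\delta(1,\cdot)=u(1,\cdot),\qquad\zeta^\delta(1)=3\ell+\delta,\qquad
\zeta^\delta(t_*)=(4N+3)\ell+P(\delta),
\]
such that the following statements hold.
\begin{enumerate}
\item $P$ is $C^1$, $P(0)=0$, and $P'(0)\ge\mu^N$.
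\item The imbalance of $(p^\delta,\zeta^\delta)$ is $B_0+2\delta$, where $B_0\in C^2([1,t_*])$
does not depend on $\delta$.
\item The curves $\zeta^\delta$ are increasing and uniformly Lipschitz, and all times are
regular.
\item The left-going solution $z^\delta$ with $z^\delta(t_*,\cdot)=p^\delta(t_*,\cdot)$ is
Lipschitz on $[t_*,2R]\times\R$, and $z^\delta\to z^0$ in $C([t_*,2R];L^1)$ as $\delta\to0$.
Both $p^\delta$ and $z^\delta$ have values in $[0,a]$, support in $H$, mass $M$, and uniformly
bounded variation.
\end{enumerate}
\end{lem}

\begin{proof}\leavevmode
\begin{enumerate}[label=(\alph*),wide]
\item \textit{Speeds at a shock:}
Put $s_1\coloneqq s_*+1$ and $a_1\coloneqq\sr(a,s_1)\in(0,a)$, and define $s_0$ by
\begin{equation}\label{eq:s0}
2s_0+d=G(a,s_1).
\end{equation}
Inserting the definitions of $d$ and $G$, we find
\[
2(s_0-v_a)=(s_1-v_a)(c(a)+1)+\int_0^{a_1}c'(r)(s_1+f'(r))\dd r.
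\]
By \eqref{eq:RH}, $\int_0^{a_1}(s_1+f')=a(s_1-v_a)$. Since $c'$ is nondecreasing and $f'$ is
decreasing, Chebyshev's integral inequality gives
\[
0\le\int_0^{a_1}c'(r)(s_1+f'(r))\dd r\le\frac{g(a_1)}{a_1}\,a(s_1-v_a)<g(a)(s_1-v_a).
\]
The last inequality is strict because $g$ is convex and not linear on $[0,a]$. Therefore
$s_0\ge s_1$ and
\begin{equation}\label{eq:theta}
\theta\coloneqq\frac{s_1-v_a}{s_0-v_a}>\frac1{c(a)}.
\end{equation}
We fix $\mu\in(1,\theta c(a))$.

\item \textit{The reference curve:}
For a large number $S>s_0$, choose a curve $\zeta^0$ that starts from $3\ell$ at time $1$,
reaches $(4N+3)\ell$ at a time $t_*\le2$, and has the following properties.
\begin{itemize}
\item Its speed lies in $[s_1,S]$. It is smooth except at the $N$ times at which it crosses a
shock of $u$.
\item Its speed is $s_0$ just before each crossing and $s_1$ just after.
\item After the $k$th crossing, the speed is nondecreasing and reaches $S$ before the curve
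enters $W_k$. It equals $S$ throughout $W_k$.
\end{itemize}
Such a curve exists once $S>8N\ell$, since it may travel at speed $S$ outside $N$ arbitrarily
short time intervals. Let
\[
\Psi(t)\coloneqq G\big(u(t,\zeta^0(t)),\dot\zeta^0(t)\big)+(N-k)d,
\]
where $k$ is the number of shocks already crossed. As $G(0,s)=2s$, \eqref{eq:s0} makes $\Psi$
constant near each crossing. Hence $\Psi\in C^1([1,t_*])$.

\item \textit{The perturbed curves:}
Let $\zeta^\delta$ solve
\begin{equation}\label{eq:ode}
G\big(u(t,\zeta),\dot\zeta\big)+(N-k)d=\Psi(t),\qquad\zeta(1)=3\ell+\delta,
\end{equation}
where $k$ now counts the shocks crossed by $\zeta$. Since $\partial_sG\ge2$, between crossings
this is an ordinary differential equation with $C^1$ right-hand side near the reference curve.
For small $\delta$ we follow the displacement $\zeta^\delta-\zeta^0$ through one packet.

The displacement is constant while both curves are in the same vacuum region or on the same
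plateau $u=a$. Near a crossing, $\Psi$ is constant, so $\zeta^\delta$ has speed $s_0$ before its
own crossing and $s_1$ after it. The shock has speed $v_a$. Hence the crossing multiplies the
displacement by exactly $\theta$.

While $\zeta^0$ is in $W_k$, the value $\hat u(t)\coloneqq u(t,\zeta^0(t))$ decreases from $a$
to $0$, and $\hat u'=(S-f'(\hat u))\partial_xu$. By \eqref{eq:dG}, the derivative
$Z\coloneqq\partial_\delta\zeta^\delta|_{\delta=0}$ satisfies
\[
\partial_sG(\hat u,S)\,Z'+\big(c'(\hat u)+c'(\sr(\hat u,S))\big)\,\hat u'Z=0.
\]
The passage through $W_k$ thus multiplies $Z$ by
\[
\exp\int_0^a\frac{c'(r)+c'(\sr(r,S))}{\partial_sG(r,S)}\dd r
\ \xrightarrow{S\to\infty}\ \exp\int_0^a\frac{c'(r)}{c(r)}\dd r=c(a).
\]
We fix $S$ so large that $\theta$ times this factor is at least $\mu$. Composing the $N$
passages proves the first statement. For small $\delta$, the speeds stay in $[s_*,S+1]$.

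\item \textit{The reversed train:}
Let $r(\tau)\coloneqq\sr\big(u(\tau,\zeta^\delta(\tau)),\dot\zeta^\delta(\tau)\big)$. We
transport this value along the left-going characteristic
\[
X(t,\tau)\coloneqq\zeta^\delta(\tau)-f'(r(\tau))(t-\tau),\qquad\tau\le t\le2R.
\]
At each crossing, $r$ jumps from $0$ up to $a_1$, and we fill the resulting wedge with a
centered rarefaction. At all other times,
\[
\partial_\tau X=\dot\zeta^\delta+f'(r)-f''(r)\,r'(\tau)(t-\tau).
\]
When $\zeta^0(\tau)$ is outside the sets $W_k$, either $r=0$ or $\zeta^\delta$ moves on a plateau
with nondecreasing speed. Then $r'\ge0$ by \eqref{eq:dr}, and $\partial_\tau X\ge2L$. When
$\zeta^0(\tau)\in W_k$ and $\delta=0$, \eqref{eq:dr} and $S\ge3L$ give
\[
|r'|\le\frac{(S+L)^2}{S-L}\cdot\frac2\ell\le\frac{8(S-L)}\ell,\qquad
\partial_\tau X\ge(S-L)\Big(1-\frac{16LR}\ell\Big)=\frac{S-L}5.
\]
On these time intervals $\zeta^\delta\to\zeta^0$ in $C^2$ by \eqref{eq:ode}, so a positive lower
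bound persists for small $\delta$.

The characteristics therefore do not meet up to time $2R$. With the value $0$ elsewhere, they
define a left-going solution on $\{x<\zeta^\delta(t)\}$ for $t\le t_*$, and on all of $\R$ for
$t_*\le t\le2R$. It is locally Lipschitz away from the $N$ crossing points, and it depends
continuously on $\delta$ in $L^1$. Its variation is at most that of $r$, which is bounded
uniformly in $\delta$. Nonzero values start in $[4\ell,(4N+2)\ell+2L]$ and travel at most
$2LR=\ell/10$, so the support lies in $H$.

Let $p^\delta$ be this solution to the left of $\zeta^\delta$ and $u$ to the right. The pair is
admissible by Remark~\ref{rem:basic}, and it conserves mass. By \eqref{eq:Bprime} and
\eqref{eq:ode}, its imbalance has derivative $\Psi$. At $t=1$ the curve is in vacuum, so the
imbalance depends on $\delta$ only through the term $2\delta$.

It remains to check regularity. At a crossing, case (ii) of Definition~\ref{defi:reg} holds
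with the constant state $a$ and the rarefaction from $0$ to $a_1$. At any other time in
$(1,t_*)$, it holds because the lines $X(\cdot,\tau)$ are transversal to the curve and can be
continued slightly backward across it. At the times $1$ and $t_*$, case (i) holds.\qedhere
\end{enumerate}
\end{proof}

Since $z^\delta$ is Lipschitz, $e(\delta)\coloneqq\int_\R g(z^\delta(t,x))\dd x$ does not depend
on $t\in[t_*,2R]$. The second statement of the lemma, evaluated at $t_*$, reads
\begin{equation}\label{eq:e}
e(\delta)-e(0)=-2R\,F(\delta),\qquad F(\delta)\coloneqq\frac{P(\delta)-\delta}R.
\end{equation}
The cost of the reversed train thus stores the amplified displacement until time $2R$. We use
it to displace the curve in front of a train that is $R$ times larger.

\begin{prop}[a cascade with a common imbalance]\label{prop:cascade}
There are $\delta_0>0$ and admissible pairs $(q^\delta,\xi^\delta)$, $|\delta|<\delta_0$, on
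$[0,1]$, with values in $[0,\bar q]$, a common compact support, a common datum, and uniformly
Lipschitz curves starting at $0$, such that the following statements hold.
\begin{enumerate}
\item The imbalance $B$ does not depend on $\delta$. Its derivative is locally Lipschitz on
$(0,1]$, and $|B'(t)|+t|B''(t)|\le C$ almost everywhere.
\item Any two of the curves differ at arbitrarily small times.
\item Every $t\in(0,1]$ is regular, and $\TV(q^\delta(t,\cdot))\le C(1+|\log t|)$.
\item The support of $q^\delta(1,\cdot)$ lies strictly to the left of $\xi^\delta(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $(\Lambda q)(t,x)\coloneqq q(Rt,Rx)$, and let
$j_m(t,x)\coloneqq\bar q\,\chi_{\{x<m/\bar q-\bar vt\}}$ be a left-going queue. Then
$\Lambda j_m=j_{m/R}$. Until the last step, our densities equal $\bar q$ near $-\infty$, and we
subtract $g(\bar q)\chi_{\{x<0\}}$ from the integrand in \eqref{eq:B}.

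\begin{enumerate}[label=(\alph*),wide]
\item \textit{Choice of the parameters:}
Let $b\coloneqq(4N+3)\ell/R=20L(4N+3)$. Take $R=C_0N$, where $C_0$ is independent of $N$ and so
large that
\begin{equation}\label{eq:R}
R\ge4N+3,\qquad(v_a-\bar v)(R-1)\ge b+L.
\end{equation}
Then fix $N$ with $\mu^N-1>C_0N$. This gives $F'(0)>1$. Hence $F$ has a local inverse that maps
a small interval $(-\delta_0,\delta_0)$ injectively into itself. Put $m\coloneqq M/(R-1)$. Then
$m\le a\ell$, $b\le\ell$, and $(m+M)/R=m$.

\item \textit{The density during one cycle:}
For $|\delta|<\delta_0$, put $\delta'\coloneqq F^{-1}(\delta)$. Let $y^\delta$ be the left-going
solution that equals $j_{m/R}+\Lambda z^{\delta'}$ at $t=1$. For $1\le t\le2$, the first summand
is supported in $x\le\ell/R$ and the second in $H/R\subset(\ell/R,b)$. So
$y^\delta=j_{m/R}+\Lambda z^{\delta'}$ for these times. We apply Lemma~\ref{lem:absorb}, in which
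$x_1=m/\bar q-\bar v\ge-L$. It shows that $y^\delta$ stays supported in $x\le\ell$ and, by
\eqref{eq:R}, that
\begin{equation}\label{eq:erase}
y^\delta(R,\cdot)=j_m(R,\cdot)\qquad\text{for every }\delta.
\end{equation}
On $[1,R]$ define
\[
\rho^\delta\coloneqq
\begin{cases}
y^\delta+p^\delta+\Lambda^{-1}u,&1\le t\le t_*,\\
y^\delta+z^\delta+\Lambda^{-1}u,&t_*\le t\le R.
\end{cases}
\]
The three summands are supported in the disjoint sets $(-\infty,\ell]$, $H$, and $RH$.

\item \textit{The curve during one cycle:}
On $[1,t_*]$ we use $\zeta^\delta$. There the queue contributes to the imbalance an affine
function of $t$ that does not depend on $\delta$. The train $\Lambda^{-1}u$ contributes a
constant, since it has no shocks before $R/2>2$. The remaining contribution is
\[
\frac{e(\delta')}R+B_0+2\delta=\frac{e(0)}R+B_0,
\]
by \eqref{eq:e} and $F(\delta')=\delta$. The imbalance on $[1,t_*]$ is therefore a $C^2$
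function $\sB$ that does not depend on $\delta$.

For $t\in[t_*,R]$, the density $\rho^\delta$ vanishes on
$I\coloneqq((4N+\frac52)\ell,\frac72R\ell)$. Any curve $\zeta$ in $I$ gives an admissible pair
with imbalance $2\zeta+E^\delta$, where
\[
E^\delta(t)\coloneqq\int_\R\big(g(y^\delta)-g(\bar q)\chi_{\{x<0\}}\big)\dd x+e(\delta)
-\int_\R g(\Lambda^{-1}u)\dd x.
\]
These functions are uniformly Lipschitz by the variation bounds. By $L^1$ contraction,
$E^\delta\to E^0$ uniformly as $\delta\to0$. Since $E^0$ is continuous and both $(4N+3)\ell$ and
$3R\ell$ lie in $I$, we can extend $\sB$ to a function in $C^2([1,R])$ with
\[
\tfrac12(\sB-E^0)\in I\ \text{ on }[t_*,R],\qquad\tfrac12(\sB-E^0)(R)=3R\ell,\qquad
\sB'(R)=\sB'(1).
\]
We continue the curve by $\zeta^\delta\coloneqq\frac12(\sB-E^\delta)$ on $[t_*,R]$. After
decreasing $\delta_0$, it stays in $I$. Then $(\rho^\delta,\zeta^\delta)$ is admissible on
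$[1,R]$, its imbalance is $\sB$, and all times are regular. By \eqref{eq:erase} and
\eqref{eq:e},
\begin{equation}\label{eq:return}
\zeta^\delta(R)=3R\ell-\tfrac12\big(e(\delta)-e(0)\big)=R\big(3\ell+F(\delta)\big).
\end{equation}

\item \textit{Concatenation:}
For $n\ge1$ let $\delta_n\coloneqq F^{-n}(\delta)$. On $[R^{-n},R^{1-n}]$ define
\[
q^\delta\coloneqq\Lambda^n\rho^{\delta_n}+\sum_{i=0}^{n-2}\Lambda^iu,\qquad
\xi^\delta(t)\coloneqq R^{-n}\zeta^{\delta_n}(R^nt).
\]
The sets $R^{-i}H$ are pairwise disjoint. By \eqref{eq:erase} and \eqref{eq:return}, the
definitions for $n$ and $n+1$ agree at $t=R^{-n}$. Both give the position
$R^{-n}(3\ell+\delta_n)$ and the density
\[
\Lambda^{n+1}\big(j_m+z^{\delta_{n+1}}\big)+\sum_{i=0}^n\Lambda^iu.
\]
This also proves the second statement, because $\delta\mapsto\delta_n$ is injective.

The scaling preserves slopes, so $\xi^\delta$ is uniformly Lipschitz with $\xi^\delta(0)=0$.
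On the $n$th time interval, $q^\delta$ equals $\bar q\chi_{\{x<0\}}+\sum_{i<n}\Lambda^iu$ outside
$|x|\le CR^{-n}$. Hence, as $t\to0$, it converges in $L^1_{\rm loc}$ to the datum
\[
\bar q\,\chi_{\{x<0\}}+\sum_{i\ge0}u(0,R^ix),
\]
which does not depend on $\delta$. On the same interval, the variation of $q^\delta$ is at most
$Cn$. This gives the third statement.

The trains with $i\le n-2$ have no shocks on the $n$th interval, so $B'(t)=\sB'(R^nt)$ there.
Since $\sB'(R)=\sB'(1)$, this function is continuous on $(0,1]$, and $|B'|+t|B''|\le C$. The
value $B(0)$ does not depend on $\delta$, so the first statement follows.

\item \textit{Truncation:}
Restrict to $t\le\frac12$ and delete the train with $i=0$. Up to that time the curve does not
reach this train, and its cost is constant. Since $R/2>t_*$, all remaining mass lies strictly to
the left of the curve at $t=\frac12$. Next, set the datum to zero for $x<-A$, with $A$ large.
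This creates a rarefaction that meets no other wave up to $t=\frac12$, and it changes $B$ by an
affine function independent of $\delta$. Dilating space and time by the factor $2$ completes the
proof.\qedhere
\end{enumerate}
\end{proof}

The bound on $B$ is what allows us to cancel it.

\begin{lem}[prescribed dissipation]\label{lem:force}
Let $\Psi$ be locally Lipschitz on $(0,1]$ with $|\Psi(t)|+t|\Psi'(t)|\le C$. There are a
left-going solution $w_-$ and a right-going solution $w_+$ on $[0,1]\times\R$, compactly
supported and with values in $[0,\bar q]$, such that
\[
\frac{\mathrm d}{\mathrm dt}\int_\R\big(g(w_-)-g(w_+)\big)\dd x=\Psi(t),\qquad
\TV(w_\pm(t,\cdot))\le C'(1+|\log t|).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:formulas}, $D$ is invertible near $a$. For large $K\in\N$, put
$r(\tau)\coloneqq D^{-1}(d+\Psi(\tau)/K)$ on $(0,1]$, and $r(\tau)\coloneqq r(1)$ for $\tau>1$.
Then $|r-a|+\tau|r'|=O(1/K)$, and in particular $0<r<\bar q$. Let
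\[
\sigma(t)\coloneqq\int_0^tv(r(\tau))\dd\tau,\qquad
X(t,\tau)\coloneqq\sigma(\tau)-f'(r(\tau))(\tau-t),\quad0\le t\le\tau.
\]
For $K$ large,
\[
\partial_\tau X=v(r)-f'(r)-f''(r)r'(\tau)(\tau-t)\ge\tfrac12\big(v_a-f'(a)\big)>0.
\]
Thus $X(t,\cdot)$ maps $(t,\infty)$ bijectively onto $(\sigma(t),\infty)$. Assign the value
$r(\tau)$ to the point $(t,X(t,\tau))$, and the value $0$ to $x<\sigma(t)$. This defines a
right-going solution that is locally Lipschitz for $t>0$, apart from one admissible shock from
$0$ to $r(t)$ along $\sigma$. Its variation at time $t$ is at most
$1+\int_t^1|r'|\le C'(1+|\log t|)$.

The solution is constant for large $x$. We connect it to vacuum by a rarefaction centered far to
the right, which dissipates nothing. The result loses cost at the rate $D(r(t))$. Let $w_+$
consist of $K$ widely separated copies of it. Let $w_-$ be the mirror image of the same
construction with $r\equiv a$. The derivative in question is then $-Kd+KD(r(t))=\Psi(t)$.
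\end{proof}

We can now assemble the solutions.

\begin{theo}[failure of uniqueness and of continuous dependence]\label{theo:main}
Let Assumption~\ref{ass} hold. For every $q_0$ in a dense subset of $\X$, there are
$T,\delta_0>0$ and entropy solutions $(q^\delta,\xi^\delta)$, $|\delta|<\delta_0$, on $[0,T]$
with datum $q_0$ and the following properties.
\begin{enumerate}
\item The densities $q^\delta$ are pairwise distinct on $[0,\tau]$ for every $\tau\in(0,T]$.
\item $\TV(q^\delta(t,\cdot))\le C(1+|\log t|)$ for $t\in(0,T]$.
\item For $\tau\in(0,T)$, the datum $q^\delta(\tau,\cdot)$ lies in $\X\cap BV$. On any interval
$[0,T']$ with $T'\le T-\tau$, its only entropy solution is
$(q^\delta,\xi^\delta)(\tau+\cdot)$.
\end{enumerate}
Consequently, no map that assigns an entropy solution on $[0,T/2]$ to each datum in $\X$ having
one is continuous at $q_0$, even from $L^1(\R)$ into $\mathcal D'((0,T/2)\times\R)$.
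\end{theo}

\begin{proof}\leavevmode
\begin{enumerate}[label=(\alph*),wide]
\item \textit{The background:}
Every element of $\X$ can be approximated by a step function $\hat q_0\in\X$ that has compact
support in $(-1,1)$ and vanishes near its turning point $\hat\xi$. Indeed, take any compactly
supported step function in $\X$ close to the given element. Set it to zero on two short intervals
of equal cost, adjacent to its turning point on either side. The new turning point is the
midpoint of their union.

Solve the Riemann problems of $\hat q_0$ with flux $-f$ to the left of $\hat\xi$ and with flux
$f$ to the right. For small times the waves do not interact, and the resulting function
$\hat q$ vanishes near $\hat\xi$ and near $\pm1$. Since each wave is self-similar, there is
$\beta\in\R$ with
\begin{equation}\label{eq:back}
\int_\R\sgn(\hat\xi-x)\,g(\hat q(t,x))\dd x=-2\hat\xi+\beta t.
\end{equation}

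\item \textit{Insertion of the cascade:}
Take the pairs of Proposition~\ref{prop:cascade}, with imbalance $B$. Apply
Lemma~\ref{lem:force} to $\Psi=-B'-\beta$, and add translates of $w_-$ and $w_+$ far to the left
and far to the right, respectively. We obtain admissible pairs
$(\check q^\delta,\check\xi^\delta)$ with a common datum and imbalance $\beta_0-\beta t$, for some
$\beta_0$ independent of $\delta$. For $T>0$ let $x_T\coloneqq\hat\xi-T\beta_0/2$, and define on
$[0,T]$
\[
q^\delta(t,x)\coloneqq\hat q(t,x)+\check q^\delta\Big(\frac tT,\frac{x-x_T}T\Big),\qquad
\xi^\delta(t)\coloneqq x_T+T\check\xi^\delta\Big(\frac tT\Big).
\]
For small $T$, the curve and the support of the second summand lie in the vacuum of $\hat q$
around $\hat\xi$. The pair is then admissible. By \eqref{eq:back}, its imbalance is
\[
(-2\hat\xi+\beta t)+(2x_T+T\beta_0-\beta t)=0.
\]
It is therefore an entropy solution. Its datum $q_0\in\X$ does not depend on $\delta$, and
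$\|q_0-\hat q_0\|_{L^1}\le CT$. This proves density. The first two properties follow from
Proposition~\ref{prop:cascade} and Lemma~\ref{lem:force}, since the density determines the curve.

\item \textit{Selections:}
Regular times are preserved by scaling, by translation, and by adding mass away from the curve.
Thus every $t\in(0,T)$ is regular, and Theorem~\ref{theo:ws} gives the third property. For
$0<\tau<T/2$, any selection must assign $q^\delta(\tau+\cdot)$ to the datum
$q^\delta(\tau,\cdot)$. As $\tau\to0$, these data converge to $q_0$ in $L^1$, while the solutions
converge to $q^\delta$ in $C([0,T/2];L^1)$. The latter limit depends on $\delta$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}[regularity of the data]
The data in Theorem~\ref{theo:main} are not of bounded variation, and the theorem makes no claim
of nonuniqueness for $BV$ data. They miss $BV$ only by a logarithm. The $i$th train contributes at
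most $C\min\{|y|,R^{-i}\}$ to $\|q_0(\cdot+y)-q_0\|_{L^1}$. The profile in Lemma~\ref{lem:force}
has derivative $O(1/x)$ at $t=0$, and otherwise there are finitely many jumps. Hence
$\|q_0(\cdot+y)-q_0\|_{L^1}\le C|y|\log(1/|y|)$ for small $y$, and $q_0\in W^{s,1}(\R)$ for all
$s<1$.
\end{rem}

\subsection{Nonuniqueness of Global Solutions}\label{sec:global}

By Theorem~\ref{theo:nonex}, no existence theorem on all of $\X$ is available to continue these
solutions. We construct global ones directly, by keeping the turning curve in vacuum once the
cascade has ended.

\begin{theo}[a continuum of global entropy solutions]\label{theo:global}
Let Assumption~\ref{ass} hold. There is $q_0\in\X$ with a continuum of entropy solutions on
$[0,\infty)$ that are pairwise distinct on every interval $[0,\tau]$, $\tau>0$.
\end{theo}

\begin{proof}
By scaling and translation, we may use any bounded interval as the corridor. Start from the pairs
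$(\check q^\delta,\check\xi^\delta)$ of the previous proof with $\beta=0$, whose imbalance is
constant on $[0,1]$. Continue $w_+$ as a right-going solution for $t\ge1$. Since
$w_+(1,\cdot)\in BV$, the function $t\mapsto\int_\R g(w_+)\dd x$ has a Lipschitz constant $C_+$ on
$[1,\infty)$. Put
\[
T_1\coloneqq1+\frac1{2\bar v}\int_\R g(w_+(1,x))\dd x,
\]
and choose $K'\in\N$ with $K'd\ge C_+$.

Far to the left, add $K'$ left-going packets of height $a$ whose compression waves focus at
$t=1$. Make them so long, and so far from each other and from the remaining mass, that their shocks
keep full strength and they meet nothing before $T_1$. Each has constant cost on $[0,1]$ and loses
cost at the rate $d$ on $[1,T_1]$. Write $(q,\xi)$ for any one of the resulting pairs. Let $q_-$ be
the left-going continuation, for $t\ge1$, of all the mass to the left of $\xi(1)$.

Translate $w_+$ so that its support at $t=1$ lies strictly to the right of
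$\xi(1)+\frac12\int_\R g(q_-(1,x))\dd x$, for all $\delta$. The imbalance on $[0,1]$ is still a
constant $\beta_1$ independent of $\delta$. Take a corridor with midpoint $\beta_1/2$, so that the
cost balance holds on $[0,1]$. Make it so long that no mass leaves before $T_1$ and that it
contains the interval in \eqref{eq:range} below.

For $t\ge1$, let $E_-(t)$ and $E_+(t)$ be the integrals of $g(q_-)$ and $g(w_+)$ over the corridor.
They are Lipschitz. Since $g$ is convex and nonnegative, $0\le E_\pm(t)\le E_\pm(1)$. Define
$q\coloneqq q_-+w_+$ and
\[
\xi(t)\coloneqq\xi(1)+\tfrac12\big(E_+(t)-E_+(1)\big)-\tfrac12\big(E_-(t)-E_-(1)\big).
\]
Then
\begin{equation}\label{eq:range}
\xi(1)-\tfrac12E_+(1)\le\xi(t)\le\xi(1)+\tfrac12E_-(1).
\end{equation}
On $[1,T_1]$ we have $\xi(t)\ge\xi(1)$, because $K'd\ge C_+$. For $t\ge T_1$, \eqref{eq:range}
gives $\xi(t)\ge\xi(1)-\bar v(t-1)$. By the first part of Lemma~\ref{lem:absorb} and the fourth
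statement of Proposition~\ref{prop:cascade}, the support of $q_-(t,\cdot)$ therefore stays strictly
to the left of $\xi(t)$. By the mirror image of that lemma and \eqref{eq:range}, the support of
$w_+(t,\cdot)$ stays strictly to its right. Hence the pair is admissible for all times, and the
definition of $\xi$ preserves the cost balance.
\end{proof}

\end{document}
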